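\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Down}{\mathit{Down}}
\newcommand{\Idl}{\mathit{Idl}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{The Ideals of Circle Graphs Are Well-Quasi-Ordered}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The immersion-closed classes of 4-regular graphs are well-quasi-ordered by
inclusion, and so are the vertex-minor-closed classes of circle graphs. These
two WQOs of unbounded width are thus $\omega^2$-WQOs: their ideal completions
are again WQOs, and every monotone parameter on them has a finite universal
obstruction.
\end{abstract}

\section{Introduction}

In a well-quasi-ordering (WQO), a downwards-closed set is a finite union of
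ideals. This gives a data structure for such sets, with generic algorithms
developed by Goubault-Larrecq, Halfon, Karandikar, Narayan Kumar and
Schnoebelen~\cite{GHKNS}. Several uses of ideals need the ideals themselves to
be well-quasi-ordered by inclusion, in which case one speaks of an
\emph{$\omega^2$-WQO}. This is the condition under which the powerset is a
WQO~\cite{jancar,marcone}, and under which the completion of a well-structured
system is well-structured~\cite{FG}. It holds for tuples of numbers, for words
and for trees, but not for all WQOs~\cite{rado}. Both $\omega^2$-WQOs and
orderings on graphs are among the directions for further work given
in~\cite{GHKNS}.

For graphs, the $\omega^2$-WQO property is a long-standing problem. Thomas
proved it, and more, for minors of graphs of \emph{bounded}
tree-width~\cite{thomas89}. For all graphs it would follow from his conjecture
that countable graphs are WQO under minors, and Robertson, Seymour and Thomas
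described it as a ``hopelessly difficult problem'' (see~\cite{georgakopoulos}).
Paul, Protopapas and Thilikos~\cite{PPT} show that, for minors, immersions or
any other ordering, it would give every monotone graph parameter a finite
universal obstruction, that is, its own grid theorem. The published positive
results that we know of all assume a uniform bound on width.

In this paper we prove the property for two orderings of unbounded width.

\begin{theorem}\label{thm-main}
The 4-regular graphs, ordered by immersion, form an $\omega^2$-WQO: in any
infinite sequence $D_0,D_1,\ldots$ of immersion-closed classes of 4-regular
graphs, there are $i<j$ with $D_i\subseteq D_j$.
\end{theorem}

\begin{theorem}\label{thm-circle}
The vertex-minor-closed classes of circle graphs are well-quasi-ordered by
inclusion.
\end{theorem}

Circle graphs are to vertex-minors what planar graphs are to minors: a
vertex-minor-closed class has unbounded rank-width exactly when it contains all
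of them~\cite{GKMW}. Theorem~\ref{thm-circle} is therefore the vertex-minor
counterpart of the planar case of the problem. We do not settle the problem for
minors, even of planar graphs, nor for immersions of arbitrary graphs.

\paragraph{Earlier work.}
That 4-regular graphs are WQO under immersion is a case of a theorem of
Robertson and Seymour~\cite{GM23}, which our proof does not use. We do use the
grid theorem for immersions of Chudnovsky, Dvo\v{r}\'ak, Klimo\v{s}ov\'a and
Seymour~\cite{CDKS}. Other ideas that we borrow are minimal bad
sequences~\cite{NW}, folios~\cite{GM13}, linked
decompositions~\cite{thomas90,GPRTW}, the packing argument for graphs of bounded
width~\cite{GM5}, and the fact that large Eulerian structures allow arbitrary
routings~\cite{KK}. Our use of increasing thresholds is inspired by
K\v{r}\'{\i}\v{z}'s work on the gap condition~\cite{kriz}.

\paragraph{Outline of the paper.}
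Section~\ref{sec-basics} fixes notation and explains the difficulty, and
Section~\ref{sec-routing} provides routing lemmas. In Section~\ref{sec-config}
we cut a hypothetical counterexample into tiles that are connected to one
another as highly as we wish. Section~\ref{sec-linear} shows that the tiles are
arranged linearly, and Section~\ref{sec-proof} derives a contradiction.
Section~\ref{sec-conseq} gives the consequences, including
Theorem~\ref{thm-circle}.

\section{Ideals, immersions, and some motivations}\label{sec-basics}

\subsection{The second level}

For a quasi-ordering $(X,\leq)$, we write $\Down(X)$ for its downwards-closed
subsets and $\Idl(X)$ for its ideals, i.e., the non-empty directed ones. We take
as our definition that $X$ is an $\omega^2$-WQO when $(\Down(X),\subseteq)$ is a
WQO. The property passes to subsets and to monotonic images. If it fails, there
are $D_0,D_1,\ldots\in\Down(X)$ with $D_i\not\subseteq D_j$ for $i<j$. Picking
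$S_{ij}\in D_i\setminus D_j$ gives
\begin{equation}\label{eq-bad}
S_{ij}\not\leq S_{jl}\qquad\text{for all } i<j<l\:.
\end{equation}
Our task is to show that no family of 4-regular graphs
satisfies~\eqref{eq-bad}.

\begin{example}[Why bounded width is not enough]
Rado's WQO~\cite{rado} consists of the pairs $i<j$, with $(i,j)\leq(i',j')$ when
$j<i'$, or $i=i'$ and $j\leq j'$. It satisfies~\eqref{eq-bad}, although each of
its proper downwards-closed subsets is a finite union of chains, hence an
$\omega^2$-WQO. Likewise, each proper immersion-closed class of 4-regular graphs
has bounded width, but along a sequence of classes the bounds may grow. A single
class may contain arbitrarily long tubes of some thickness, carrying arbitrarily
large trees of a smaller thickness, which carry further tubes. One has to
compare such classes when the thicknesses tend to infinity. \qed
\end{example}

\subsection{Pieces and folios}

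Graphs are finite and may have loops and parallel edges. A \emph{piece} of
\emph{width} $w$ is a graph with $w$ numbered vertices of degree~1, its
\emph{ports}, whose other vertices, called \emph{inner}, have degree~4. An edge
between two ports is a \emph{wire}, and a component without ports is
\emph{closed}. A 4-regular graph is a piece of width~0. Pieces are \emph{glued}
by identifying ports in pairs, suppressing them, and discarding any circle that
has no vertex.

A \emph{drawing} of $H$ in $G$ sends inner vertices to inner vertices and ports
to ports, injectively, and sends the edges to pairwise edge-disjoint non-empty
trails joining the images of their ends. We write $H\leq G$ if $H$ and $G$ have
the same width and some drawing respects the numbering of ports. In width~0 this
is the usual immersion ordering, weak or strong. The edges that a drawing leaves
unused have even degree at each inner vertex, so they contain trails pairing up
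the unused ports. A piece is a \emph{router} if every matching of its ports is
realized by edge-disjoint paths.

The \emph{$h$-folio} of $G$ is the set of pieces $H\leq G$ with at most $h$
inner vertices. For a given width and a given $h$ there are finitely many
folios.

\begin{lemma}[Replacement]\label{lem-replace}
Let $G$ be glued from $G_1,\ldots,G_n$, and let $G'$ be glued in the same way
from $G'_1,\ldots,G'_n$. If the $h$-folio of each $G'_t$ is included in that of
$G_t$, then the $h$-folio of $G'$ is included in that of $G$.
\end{lemma}
\begin{proof}
A drawing of $H$ in $G'$, completed by trails between unused ports, induces
pieces $H_t\leq G'_t$ that glue to $H$. If $H$ has at most $h$ inner vertices
then $H_t\leq G_t$ for all $t$, hence $H\leq G$. \qed
\end{proof}

\subsection{Cuts}

For a set $U$ of vertices, $\delta(U)$ is the number of \emph{boundary} edges,
those with exactly one end in $U$. A set $U$ of inner vertices becomes a piece
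of width $\delta(U)$ once its boundary edges are cut and numbered, and we
identify it with this piece. For $U\subseteq V$, we let $V\ominus U$ be the
piece obtained from $V$ by deleting $U$ and ending the boundary edges of $U$ at
new ports. Suppose that $\delta(U)=\delta(V)$ and that no set between $U$ and
$V$ has smaller width. By Menger's theorem, edge-disjoint paths of $V\ominus U$
then join the new ports to the old ones, so $U\leq V$ for a suitable numbering.

A set $A$ is \emph{well-linked} if, for each bipartition $(A_1,A_2)$ of $A$, the
number $e$ of edges between $A_1$ and $A_2$ is at least $\min(o_1,o_2)$, where
$o_t$ counts the boundary edges of $A$ that have an end in $A_t$.

\begin{lemma}[Rounding]\label{lem-round}
Fix disjoint well-linked sets, called tiles.
\begin{enumerate}
\item Any set $W$ can be turned into a set $W'$ that splits no tile and has
$\delta(W')\leq\delta(W)$, by adding or removing each tile that $W$ splits.
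\item A union of tiles that is not well-linked can be partitioned into two
unions of tiles of smaller width.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ If $W$ splits $A$ into $A_1=A\cap W$ and $A_2$, then removing $A_1$ from $W$
increases $\delta(W)$ by at most $o_1-e$, and adding $A_2$ increases it by at
most $o_2-e$. One of these numbers is at most~0.

2.\ Let $(A_1,A_2)$ be a bipartition of the union $A$ with $e<\min(o_1,o_2)$. In
the piece $A$, round the set formed by $A_1$ and the ports adjacent to it. The
inner vertices on the two sides form unions of tiles of widths at most $e+o_1$
and $e+o_2$, and both numbers are below $o_1+o_2=\delta(A)$. \qed
\end{proof}

The \emph{cutwidth} of a graph is the least $c$ such that, in some ordering of
the vertices, at most $c$ edges cross each position. Some optimal ordering is
\emph{linked}: for any two positions, the least cut between them equals the
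largest number of edge-disjoint paths from the vertices before the first to the
vertices after the second~\cite[Sect.~4]{GPRTW}. A \emph{carving} is a rooted
binary tree whose leaves are the vertices. We identify a node $W$ with the set
of leaves below it, and the width of the carving is the largest $\delta(W)$. For
graphs of bounded degree, bounded tree-width is equivalent to bounded carving
width~\cite{bienstock}.

\section{Routing in 4-regular graphs}\label{sec-routing}

\subsection{Rings}

A \emph{ring} of \emph{rank} $m$ is a piece with $m$ left ports and $m$ right
ports that has $m$ edge-disjoint paths from left to right, its \emph{rails}. The
product $KK'$ glues the right ports of $K$ to the left ports of $K'$. The edges
outside the rails form a graph with even degrees. Thus, in a connected ring,
they can be spliced into the rails, which become $m$ trails covering all edges.

\begin{lemma}\label{lem-ring}
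Some power of every connected ring $K$ is a router.
\end{lemma}
\begin{proof}
Passing to a power, we may assume that the $a$-th trail joins the $a$-th left
port to the $a$-th right port. Say that $a$ and $b$ are adjacent when their
trails meet. This defines a connected graph on $\{1,\ldots,m\}$. For adjacent
$a,b$ we can reconnect the two trails at a common vertex in two ways. One
realizes the transposition of $a$ and $b$. The other joins their left ports
together and their right ports together. The transpositions generate all
permutations, and every perfect matching of the ports is a product of
permutations and of matchings of the second kind. Since $K$ also realizes the
identity, all these products fit in a single power. \qed
\end{proof}

\begin{lemma}[Hosting]\label{lem-host}
Let $K$ be a connected ring of rank $m\geq c+2k+2\theta$, and let $X$ be a piece
of width at most $k$ without wires. Assume that the inner vertices of $X$ are
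partitioned into sets $X_1,\ldots,X_n$ of width at most $\theta$ such that, for
each $t$:
\begin{itemize}
\item at most $c$ edges join $X_1\cup\cdots\cup X_t$ to
$X_{t+1}\cup\cdots\cup X_n$;
\item $X_t\leq A_t$ for some set $A_t$ of inner vertices of $K$ such that every
set $W\supseteq A_t$ of inner vertices has $\delta(W)\geq\delta(A_t)$.
\end{itemize}
Then some power $\Gamma$ of $K$ has the following property. Given any injection
of the ports of $X$ into those of $\Gamma$, and at most $k$ disjoint pairs of
other ports, $\Gamma$ contains a drawing of $X$ with this injection and paths
joining the pairs, all edge-disjoint.
\end{lemma}
\begin{proof}
Let $R$ be a power of $K$ that is a router, and let $\Gamma=R(KR)^n$. We draw
$X_t$ in the set $A_t$ of the $t$-th copy of $K$. In that copy, delete $A_t$,
merge the left ports into a vertex $\lambda$, and merge the right ports into a
vertex $\rho$. Put a demand of $c+2k$ at $\lambda$, and a unit demand at the
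outer end of each boundary edge of $A_t$.

These demands can be sent to $\rho$ along edge-disjoint paths. Indeed, a set
containing $\lambda$ but not $\rho$ is left by at least $m-\theta$ rails, and
its demand is at most $c+2k+\theta$. For a set $W$ containing neither, the cut
condition is $\delta(W\cup A_t)\geq\delta(A_t)$. The paths that pass through
$\lambda$ are realized by the preceding router.

So the boundary edges of $X_t$ reach the next router, and $c+2k$ further strands
pass from the preceding router to the next. These suffice to carry the edges
from earlier sets to $X_t\cup\cdots\cup X_n$, the edges to the ports of $X$, and
the pairs. The routers make all the connections. \qed
\end{proof}

\subsection{Grids}

We quote three results. The \emph{diagonal} vertices of a wall, as defined
in~\cite{CDKS}, lie on distinct rows, and any two are joined in the wall by
three edge-disjoint paths. All cuts of a 4-regular graph are even, so there they
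are pairwise 4-edge-connected. Hence \cite[1.5]{CDKS} gives the first statement
below.
\begin{description}
\item[(G1)] For every $g$ there is $t$ such that, if a 4-regular graph contains
a wall of height at least $t$, then the $g\times g$ grid is immersed in it, with
all its vertices sent to diagonal vertices.
\item[(G2)] For every $t$, each tangle of large enough order has a wall of
height at least $t$ such that no row is contained in $A\setminus B$ for a member
$(A,B)$ of the tangle of order less than $t$~\cite{RST}.
\item[(G3)] Let $Y$ be a set of $2p$ vertices in a graph with a model of
$K_{3p}$. Suppose that no separation $(A,B)$ of order less than $2p$ has
$Y\subseteq A$ and a branch set inside $B\setminus A$. Then any $p$ disjoint
pairs in $Y$ can be joined by disjoint paths~\cite[(5.3)]{GM13}.
\end{description}
Every 4-regular graph $H$ is immersed in a large grid~\cite{CDKS}. By (G1) and
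the wall theorem~\cite{GM5}, the 4-regular graphs $G$ with $H\not\leq G$
therefore have bounded tree-width.

For a set $W$ of inner vertices of a piece, let $p(W)$ count the edges from $W$
to ports, and $d(W)$ the edges from $W$ to the other inner vertices.

\begin{lemma}[Large routers]\label{lem-router}
For every $k\geq1$ there is $r\geq k$ with the following property. Let $G$ be a
piece of width at most $k$ without wires, let $c\geq0$, and let $Z$ be a set of
more than $3(c+r)$ inner vertices. Call $W$ \emph{light} if $|W\cap Z|\leq c$.
Assume that:
\begin{enumerate}
\item if $d(W)\leq r$, then $W$ or its complement is light;
\item if $W$ is light and $d(W)<k$, then $p(W)\leq d(W)$.
\end{enumerate}
Then $G$ is a router.
\end{lemma}
\begin{proof}
Join the ports in pairs to obtain a 4-regular graph $G'$, with at most $k/2$ new
edges. A separation $(A,B)$ of $G'$ of order at most $r/4$ has
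$d(A\setminus B)\leq r$. By the first assumption and the size of $Z$, those for
which $A\setminus B$ is light form a tangle. Let $g=3k$. For large $r$, (G2)
gives a wall for this tangle with $t>2k$, and (G1) gives an immersion of the
$g\times g$ grid on its diagonal vertices.

Let $B_a$ be the image of the union of the $a$-th row and the $a$-th column of
the grid. These subgraphs are connected, edge-disjoint and pairwise
intersecting. At least $3k/2$ of them use no new edge, and they form a clique
model in the line graph of $G$. We apply (G3) there, with $Y$ the set of edges
at ports. This proves the lemma unless some set $D$ of fewer than $|Y|$ edges
separates $Y$ from some $B_a$.

In that case, let $W'$ be the vertex set of the component of $G-D$ that contains
$B_a$, and let $W$ be the set of all other inner vertices. Then
$d(W)+|Y|-p(W)\leq|D|<|Y|$, so $p(W)>d(W)$ and $d(W)<k$. Thus $W$ is not light,
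and $W'$ is. Now $W'$ has at most $2k$ boundary edges in $G'$, so it contains no
row of the wall. Each of the $g$ or more diagonal vertices in $B_a$ therefore
lies on a row that uses one of these edges. This gives $g\leq2k$, a
contradiction. \qed
\end{proof}

\section{Tiling a counterexample}\label{sec-config}

From here to the end of Section~\ref{sec-proof}, we fix 4-regular graphs
$S_{ij}$, $0\leq i<j$, that satisfy~\eqref{eq-bad}. For $i\geq1$ we have
$S_{0i}\not\leq S_{ij}$, so the tree-width of $S_{ij}$ is bounded independently
of $j$. In particular, all the graphs $S_{1i}$ have carvings of width at most
some $\kappa\geq4$. We put $\theta=2\kappa$.

Let $h_j$ be the largest number of vertices of a graph $S_{ij}$ with $i<j$. The
\emph{type at level $j$} of a piece is its $h_j$-folio, and subsets of $S_{jl}$
are always typed at level $j$. Thus, for $U\subseteq S_{ij}$ and
$U'\subseteq S_{jl}$,
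\begin{equation}\label{eq-type}
U\leq U' \iff U \text{ belongs to the type of } U'\:.
\end{equation}

\subsection{Arrays and configurations}

An \emph{array} consists of an infinite set $I$ of \emph{indices}, all at
least~2, and of sets $U_{ij}\subseteq V(S_{ij})$ for $i<j$ in $I$, with numbered
boundaries and a common width. It is \emph{bad} if $U_{ij}\not\leq U_{jl}$ for
all $i<j<l$ in $I$. To \emph{restrict} is to pass to an infinite subset of $I$.
By Ramsey's theorem, any datum attached to pairs or triples that takes finitely
many values is constant after restriction. A datum attached to $(i,j)$ that
takes finitely many values for each $i$, such as a type, can be made independent
of $j$.

\begin{lemma}[Splitting]\label{lem-split}
Suppose that the members of a bad array are partitioned into boundedly many sets
of bounded width. After restriction, one of the parts forms a bad array.
\end{lemma}
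\begin{proof}
Restrict so that the number of parts, their widths and the way they are glued
are constant. For $i<j<l$, some part of $U_{ij}$ is not immersed in the
corresponding part of $U_{jl}$. Restrict so that it is always the same part.
\qed
\end{proof}

\begin{definition}[Configurations]
A \emph{configuration} with \emph{threshold} $w$ is a bad array $P$ together
with a partition of each $P_{ij}$ into \emph{tiles}, such that:
\begin{description}
\item[(C1)] tiles are connected, well-linked, and have width at most
$\max(4,w-1)$;
\item[(C2)] if $W\subseteq P_{ij}$ and $\delta(W)<w$, then
$\sum_A3^{\delta(A)}\leq3^{\delta(W)}$, where $A$ ranges over the tiles contained
in $W$;
\item[(C3)] no array of tiles is bad;
\item[(C4)] if $w>0$, then no $P_{ij}$ has a closed component.
\end{description}
A \emph{sub-configuration} has a subset of the indices, an array contained in
$P$, a threshold at least $w$, and tiles that are unions of tiles of $P$.
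\end{definition}

The graphs $S_{ij}$, tiled by single vertices, form a configuration with
threshold~0. We call a union of tiles simply a \emph{union}. Any bad array of
unions gives a sub-configuration with the same tiles and threshold. By (C3) and
Lemma~\ref{lem-split}, such an array can be restricted so that all its members
have as many tiles as we like. By (C2), its width is then at least $w$. Finally,
for $w>4$, (C1) and (C2) give
\begin{equation}\label{eq-convex}
\delta(W)\geq\delta(A)\qquad\text{whenever $A$ is a tile and }
A\subseteq W\subseteq P_{ij}\:.
\end{equation}

\begin{lemma}[Retiling]\label{lem-retile}
Consider a configuration with threshold $w$ and without closed components. Let
$w'\geq w$ be such that no bad array of unions has width less than $w'$. Then
$P$ carries a sub-configuration with threshold $w'$.
\end{lemma}
\begin{proof}
Partition $P_{ij}$ into sets that are old tiles or non-empty unions of width
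less than $w'$, so as to minimize $\sum_A3^{\delta(A)}$. The new tiles are
well-linked, since otherwise Lemma~\ref{lem-round}.2 would decrease the sum.
They are then connected, as there is no closed component. If $\delta(W)<w'$,
round $W$ with respect to the new tiles. Merging the tiles of the rounded set
into one does not decrease the sum, which gives (C2). Condition (C3) holds by
assumption. \qed
\end{proof}

\subsection{Raising the threshold}

A configuration is \emph{tight} if the width of $P$ equals the threshold and
every $P_{ij}$ is well-linked.

\begin{lemma}[Raising]\label{lem-raise}
Every configuration has tight sub-configurations with arbitrarily large
thresholds.
\end{lemma}
\begin{proof}
We first show how to pass from threshold $w$ to threshold $w+1$. It suffices to
find a bad array of unions that contains no bad array of unions of width at most
$w$. Indeed, the closed components of its members form an array of unions of
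width~0, so they can be removed by Lemma~\ref{lem-split}, and then
Lemma~\ref{lem-retile} applies. We may thus assume that some bad array of unions
has width $w$.

Consider sequences $(i_1,\tau_1),(i_2,\tau_2),\ldots$, where $i_1<i_2<\cdots$
are indices and $\tau_t$ is a type at level $i_t$. Such a sequence is
\emph{witnessed} if, for all $s<t$, some union of width $w$ in $P_{i_si_t}$,
suitably numbered, has type $\tau_s$ and does not belong to $\tau_t$. Witnessed
sequences exist by~\eqref{eq-type}. Build one term by term, each time taking
$|\tau_t|$ as small as possible among the witnessed sequences that extend the
previous choices. The result is witnessed. For each pair, choose a witness with
as few vertices as possible. These witnesses form a bad array $U$. We write
$\tau(i)$ for the type chosen at index $i$.

We claim that no bad array $V$ of unions of width $w$ has
$V_{ij}\subsetneq U_{ij}$. Otherwise, restrict so that every $V_{ij}$ has more
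than $3^w$ tiles. By (C2), no set between $V_{ij}$ and $U_{ij}$ has width less
than $w$. After a restriction and a fixed renumbering, we have
$V_{ij}\leq U_{ij}$, and $V_{ij}$ has a type $\sigma(i)\subseteq\tau(i)$ that is
independent of $j$. Restricting once more leaves two cases.
\begin{itemize}
\item If $\sigma(i)=\tau(i)$ for all $i$, then $V_{ij}$ is a smaller witness
than $U_{ij}$.
\item If $\sigma(i)\subsetneq\tau(i)$ for all $i$, keep the terms of our
sequence that precede the first index of $V$, and continue with the pairs
$(i,\sigma(i))$. This sequence is witnessed, because $U_{ij}\notin\tau(j)$
implies $U_{ij}\notin\sigma(j)$. It contradicts the choice of the first term
that was changed.
\end{itemize}
This proves the claim. Now remove one tile from each $U_{ij}$. By
Lemma~\ref{lem-split} what remains is bad after restriction, and it contains no
bad array of unions of width at most $w$.

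Having raised the threshold far enough, take a bad array of unions of least
width $w'$. By Lemmas~\ref{lem-round}.2 and~\ref{lem-split}, it can be
restricted so that all its members are well-linked. Retiling it with threshold
$w'$ gives a tight configuration. \qed
\end{proof}

We fix a configuration $\cL$ with threshold $\theta$, obtained by raising the
threshold one step at a time. Its tiles are called \emph{leaves}, and we number
their boundaries once and for all. From now on, \emph{every configuration is a
sub-configuration of $\cL$}.

\section{The tiles are arranged linearly}\label{sec-linear}

\subsection{Bounding the cutwidth}

For a union $U$, let $c(U)$ be the cutwidth of the graph obtained from the
subgraph induced by $U$ by contracting each tile. This quantity is monotonic
in~$U$. The next lemma holds because a thick branching structure would contain
$S_{1i}$.

\begin{lemma}[Cutwidth]\label{lem-cutwidth}
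In any configuration, and for any index $i$, the numbers $c(P_{ij})$ are bounded
independently of $j$.
\end{lemma}
\begin{proof}
Suppose not, and let $w$ be the threshold. A \emph{large family} consists of
unions $U_j\subseteq P_{ij}$ of a common width, for infinitely many $j$, with
$c(U_j)\to\infty$. We freely pass to infinite subsets of the $j$'s.

\smallskip\noindent\emph{Step 1: branching.}
Tiles are connected and have bounded width. Hence there are $N$ and, for each
$j$, a carving whose leaves are the tiles of $P_{ij}$ and whose nodes have width
at most $N$. Let $U$ be a union and let $C\geq1$. If no two disjoint nodes $W$
satisfy $c(W\cap U)\geq C$, then the nodes that do so form a path from the root.
Listing the subtrees that hang from this path gives $c(U)\leq C+2N$.

So every large family $(U_j)$ contains two disjoint large families, and by
iteration as many as we like, all of the form $(W_j\cap U_j)$ for nodes $W_j$.
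If there are more than $\delta(U_j)$ of them, one is incident with no boundary
edge of $U_j$, and has width at most $N$.

\smallskip\noindent\emph{Step 2: holes.}
Choose a large family for which the least width $m\leq N$ of a large family
inside it is as large as possible. Every large family inside it contains one of
width $m$, and none of smaller width. By (C2), $m\geq\theta$. Among those of
width $m$ with numbered boundary and constant type, choose $(U_j)$ whose type
$\tau$ is minimal for inclusion.

For $V\subseteq U_j$, let $\gamma(V)$ be the number of components of
$U_j\ominus V$. Choose a large family $(V_j)$ of width $m$ inside $(U_j)$ with
$\gamma(V_j)$ equal to a constant $\gamma$, as small as possible. Given $C$,
call \emph{hole} any union $V\subseteq U_j$ with $\delta(V)=m$ and $c(V)\geq C$.
For large enough $C$, then $C'$, then $j$, the following hold, since each
failure would provide a large family contradicting our choices.
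\begin{enumerate}
\item[(i)] No union in $U_j$ with $c\geq C$ has width less than $m$.
\item[(ii)] Every hole has type $\tau$ for a suitable numbering.
\item[(iii)] Every hole $V$ has $\gamma(V)\geq\gamma$.
\item[(iv)] Every union in $U_j$ of width at most $4m+w$ with $c\geq C'$
contains a hole.
\end{enumerate}
For (ii), note that by (i) and rounding every subset of $U_j$ containing a hole
has width at least $m$. Thus $V'\ominus V$ is a ring of rank $m$ for any holes
$V\subseteq V'$, and the type of a hole is included in $\tau$. By (i) and (C4),
holes are connected. We fix a large $j$ and write $U,V$ for $U_j,V_j$.

\smallskip\noindent\emph{Step 3: the case $\gamma\geq2$.}
Let $L$ be the set of ports of $V$ that belong to one component of $U\ominus V$,
and let $R$ be the set of the others. By (iii), for any hole $V'\subseteq V$, no
component of $V\ominus V'$ has ports in both $L$ and $R$.

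Take a maximal family $V^1,\ldots,V^n$ of disjoint minimal holes in $V$. Let
$L^t$ and $R^t$ be the sets of inner vertices of the components of
$V\ominus V^t$ that have ports in $L$ and in $R$, respectively. For $s\neq t$,
the connected set $V^s$ lies in $L^t$ or in $R^t$. Suppose it lies in $L^t$. The
components with ports in $R$ avoid $V^s$ and are joined to $V^t$ by rails, so
$V^t\cup R^t\subseteq R^s$, that is, $L^s\cup V^s\subseteq L^t$. Symmetrically,
$V^s\subseteq R^t$ gives $L^t\cup V^t\subseteq L^s$. After reindexing we have a
chain
\[
\emptyset\subseteq L^1\subseteq L^1\cup V^1\subseteq L^2\subseteq\cdots
\subseteq L^n\cup V^n\subseteq V
\]
of sets of width at most $2m$. Each difference of consecutive sets has width at
most $4m$. It either contains no hole, or is a minimal hole and contains none
once a tile is removed. By (iv), it has $c\leq C'+w$. Concatenating orderings
gives $c(V)\leq C'+w+6m$, which is false for large $j$.

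\smallskip\noindent\emph{Step 4: the case $\gamma=1$.}
Now $K=U\ominus V$ is a connected ring, whose left ports are those of $U$. We
number its right ports so that $V$ has type $\tau$. Let $\Gamma$ be a power of
$K$ that is a router, and let $\cY$ be the set of pieces whose type at level $i$
is included in $\tau$. By Lemma~\ref{lem-replace}, $Y\in\cY$ implies $KY\in\cY$,
hence $\Gamma Y\in\cY$. By Step~1, $U$ contains two disjoint holes $V^1,V^2$.
Replacing them by $Y_1,Y_2\in\cY$ gives a piece $U[Y_1,Y_2]\in\cY$.

Take a carving of $S_{1i}$ of width at most $\kappa$. We show by induction that
each of its nodes $X$ can be drawn in some member of $\cY$.

Let $X$ be a single vertex. Two of the $m\geq4$ trails covering $K$ meet at a
vertex $v$. In $\Gamma K\Gamma V$, the second router sends these two trails back
along two others. So four edge-disjoint trails lead from $v$ to the first
router, which closes loops or reaches ports as needed.

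Let $X=X_1\cup X_2$, with $X_t$ drawn in $Y_t$. Contract $V^1$ and $V^2$ to
vertices of $U$. Any set of inner vertices containing one of them has width at
least $m\geq2\kappa$. Hence there are edge-disjoint paths to the ports of $U$,
of which $\delta(X_1)$ start at the first vertex and $\delta(X_2)$ at the
second. In $\Gamma\,U[\Gamma Y_1,\Gamma Y_2]$, the two inner routers connect
$X_1$ and $X_2$ to these paths, and let through the paths that pass by. The
outer router joins $X_1$ to $X_2$, and sends the remaining edges to ports.

Thus $S_{1i}$ is drawn in a member of $\cY$. Together with some wires it belongs
to $\tau$, since it has at most $h_i$ vertices. This gives $S_{1i}\leq S_{ij}$,
contradicting~\eqref{eq-bad}. \qed
\end{proof}

\subsection{Recurrent sets and tubes}

Let $F$ be a set of types of leaves at level $i$. For each $i$ there are
finitely many such sets. An \emph{$F$-set} is a connected union that contains a
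leaf of each type in $F$. We say that $F$ is \emph{recurrent at $i$} if the
largest number of disjoint $F$-sets in $P_{ij}$ is unbounded as $j$ ranges over
the indices. A set that is recurrent in a sub-configuration is recurrent in the
configuration.

A configuration is \emph{uniform} if, for each recurrent set, this number tends
to infinity, and if the set of types of the tiles of $P_{ij}$ does not depend on
$j$. Any configuration becomes uniform after a diagonal restriction.

The next two lemmas describe $P_{ij}$ as a piece to be immersed, and $P_{jl}$ as
a piece to immerse it in. We write $F(X)$ for the set of types of the leaves
in~$X$.

\begin{lemma}[Decomposition]\label{lem-source}
For each index $i$ of a configuration there is $k$ such that every $P_{ij}$ has
a partition $X_1,\ldots,X_n$ with $\delta(P_{ij})+\sum_s\delta(X_s)\leq k$, in
which each $X_s$ is a tile or is a union with $F(X_s)$ recurrent at $i$.
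\end{lemma}
\begin{proof}
Order the tiles with cuts at most $c$, using Lemma~\ref{lem-cutwidth}. Let $F$
be non-recurrent, so that there are never more than some $\nu$ disjoint
$F$-sets. Take the first tile at which an $F$-set ends. Mark it, and mark one
end of each edge that crosses the position after it. Every $F$-set without
marked tiles lies after this position, and we repeat the process there. After at
most $\nu$ rounds, at most $(c+1)\nu$ marked tiles meet all $F$-sets.

Do this for every non-recurrent $F$. The parts are the marked tiles and the
components $X$ of the rest. Each such $X$ is an $F(X)$-set, so $F(X)$ is
recurrent. Its boundary edges lead to marked tiles or out of $P_{ij}$, which
bounds the sum of the widths. \qed
\end{proof}

In a configuration with threshold $w$, a \emph{tube} is a union $T$ of width at
least $w$ that, suitably numbered, is a connected ring such that $TT$ has the
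same type as $T$. By Lemma~\ref{lem-replace}, all powers of $T$ then have this
type.

\begin{lemma}[Tubes]\label{lem-tubes}
Let $F_1,\ldots,F_n$, not necessarily distinct, be recurrent at $j$ in a uniform
configuration. For all large enough indices $l$, the set $P_{jl}$ contains
disjoint tubes $T_1,\ldots,T_n$ with $F_s\subseteq F(T_s)$.
\end{lemma}
\begin{proof}
Contract the tiles of $P_{jl}$, and contract the rest of $S_{jl}$ to one extra
vertex. By Lemma~\ref{lem-cutwidth}, the result has a linked ordering whose cuts
are at most some $N$ independent of $l$. Each position is straddled by at most
$N$ disjoint connected sets. As $l$ grows, there are thus arbitrarily many
disjoint intervals that each contain an $F_s$-set. So we can choose disjoint
intervals $J_1,\ldots,J_n$, avoiding the extra vertex, such that $J_s$ contains
as many disjoint $F_s$-sets as we like.

Fix $s$, and let $q$ be large. We claim that $J_s$ has positions
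$p_1<\cdots<p_q$ with the same cut $m$, with no smaller cut between them, and
with more than $N3^w$ disjoint $F_s$-sets between any two of them. To see this,
divide $J_s$ into segments that each contain this many $F_s$-sets. If $2q$
segments have a position where the cut is least, we are done. Otherwise a long
run of segments has no such position, and we repeat the argument in this run.
The least cut increases each time, so there are at most $N+1$ rounds.

By linkedness and rounding, $m$ edge-disjoint paths lead from before $p_1$ to
after $p_q$. Each crosses each $p_a$ exactly once, so they number the edges of
these cuts. The tiles between $p_a$ and $p_b$, together with the edges crossing
both positions, form a ring. By (C4), each of its components contains a rail.
Some component therefore contains more than $3^w$ disjoint $F_s$-sets.

Colour the pair $a<b$ by the partition of the rails into components, by the
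types of the components, and by the choice of one such component $T_{ab}$. The
number of colours is bounded in terms of $N$ and $h_j$. For large $q$, Ramsey's
theorem gives $a<b<b'$ with all three pairs of the same colour. Then
$T_{ab'}=T_{ab}T_{bb'}$, and these three rings have the same type. So
$T=T_{ab}$ has the same type as $TT$. It has more than $3^w$ tiles, hence width
at least $w$ by (C2). \qed
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

\subsection{A stable configuration}

We first pass to a configuration from which nothing more can disappear. Let
$i<j$, and let $F$ and $F'$ be sets of types at levels $i$ and $j$. We say that
$F'$ \emph{covers} $F$ if every leaf of $S_{ij}$ whose type is in $F$ belongs to
some member of $F'$.

\begin{lemma}[Stable recurrent sets]\label{lem-stable1}
There is a configuration $\cK$ with the following property. If $F$ is recurrent
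at $i$ in $\cK$, and $\cK'$ is a sub-configuration of $\cK$, then for all but
finitely many indices $j$ of $\cK'$, some set that is recurrent at $j$ in $\cK'$
covers $F$.
\end{lemma}
\begin{proof}
Otherwise, starting from $\cL$, we obtain an infinite sequence of
configurations, each a sub-configuration of the one before, and sets $F_t$ as
follows. The set $F_t$ is recurrent at some $i_t$ in the $t$-th configuration.
In the next configuration, all indices exceed $i_t$ and no recurrent set covers
$F_t$.

For $s<t$, the set $F_t$ is recurrent in the $(s+1)$-th configuration, so it
does not cover $F_s$. Choose a leaf of $S_{i_si_t}$ whose type is in $F_s$ and
that belongs to no member of $F_t$. By~\eqref{eq-type}, these leaves form a bad
array after restriction, contrary to (C3). \qed
\end{proof}

We fix $\cK$ and number the boundaries of its tiles. In the rest of this
section, \emph{tile} and \emph{union} refer to $\cK$ unless stated otherwise. A
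type $\tau'$ at level $j$ \emph{covers} a type $\tau$ at level $i<j$ if every
tile of $S_{ij}$ of type $\tau$ belongs to $\tau'$.

\begin{lemma}[Stable tiles]\label{lem-stable2}
There is a bad array $P^*$ of unions with the following property. If $\tau$ is
the type of a tile of $P^*_{ij}$ for infinitely many $j$, then every bad array
$Q$ of unions inside $P^*$ has a member $Q_{jl}$, with $j>i$, that contains a
tile whose type covers $\tau$.
\end{lemma}
\begin{proof}
Otherwise we obtain, as above, nested bad arrays and types $\tau_t$ at
increasing levels $i_t$, such that $\tau_t$ does not cover $\tau_s$ for $s<t$.
Tiles of $S_{i_si_t}$ that have type $\tau_s$ and do not belong to $\tau_t$ then
form a bad array after restriction, contrary to (C3). \qed
\end{proof}

Let $P$ be a bad array of unions inside $P^*$ whose width $w_0$ is least. With
the tiles of $\cK$ it forms a configuration, which we restrict so that it is
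uniform. By Lemma~\ref{lem-retile}, $P$ also carries a sub-configuration $\cK_0$
with threshold $w_0$. We shall find $i<j<l$ with $P_{ij}\leq P_{jl}$, a
contradiction.

\subsection{Choosing the indices}

Fix an index $i$ of $P$. Let $k$ be given by Lemma~\ref{lem-source} for $P$ with
the tiles of $\cK$. Let $c$ be the bound given by Lemma~\ref{lem-cutwidth} for
$\cL$ at $i$. Let $r$ be given by Lemma~\ref{lem-router} for $k$, and put
\[
c_0=3^{2(r+k)}+r+k\:.
\]
By Lemma~\ref{lem-raise}, $\cK_0$ has a tight sub-configuration $\cK_1$ with
threshold $w_1>2(r+k)$ and with all indices above $i$. We call its array $Q$ and
its tiles \emph{blocks}. Put $M=(w_1+2k)\,w_1^{c_0+2}$. We restrict $\cK_1$ so
that every $Q_{jl}$ has:
\begin{enumerate}
\item[(a)] more than $3(c_0+r)+k$ blocks;
\item[(b)] for each type $\tau$ of a tile of $P_{ij}$, more than $M$ blocks that
contain a tile whose type covers $\tau$.
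\end{enumerate}
There are finitely many types $\tau$ in (b), and they do not depend on $j$. If
(b) could not be achieved for some $\tau$, then after restriction every $Q_{jl}$
would have at most $M$ such blocks. Removing them would leave a bad array, by
Lemma~\ref{lem-split}, and this would contradict Lemma~\ref{lem-stable2}.

Next, let $\cK_2$ be a uniform sub-configuration of $\cK_1$ with threshold
greater than
\[
2\max(Mw_1,\;c+2k+2\theta)\:.
\]
By Lemma~\ref{lem-stable1}, $\cK_2$ has an index $j$ such that every set that is
recurrent at $i$ in $\cK$ is covered by a set that is recurrent at $j$ in
$\cK_2$.

Partition $P_{ij}$ into $X_1,\ldots,X_n$ as in Lemma~\ref{lem-source}. Call
$X_s$ \emph{small} if it is a tile, and \emph{long} otherwise. By
Lemma~\ref{lem-tubes}, there is an index $l>j$ of $\cK_2$, and there are
disjoint tubes $T_s\subseteq Q_{jl}$ of $\cK_2$, one for each long part, such
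that every leaf of $X_s$ is immersed in a leaf of $T_s$. The rank of $T_s$
exceeds both $Mw_1$ and $c+2k+2\theta$. From now on we write $G$ for $P_{jl}$
and $Q$ for $Q_{jl}$.

\subsection{Finding a router}

We select the following \emph{sites} in $Q$:
\begin{itemize}
\item for each small part, a tile $A_s$ with $X_s\leq A_s$;
\item for each long part, $\delta(X_s)/2$ of the right boundary edges of $T_s$.
\end{itemize}
There are at most $k$ sites, and each meets one or two blocks. We measure
distances in the graph obtained from $Q$ by contracting the blocks, whose
degrees are less than $w_1$. We require the sites to be at distance more than
$c_0+1$ from one another, and from the blocks incident with the boundary of $Q$.
When the sites are chosen one after the other, this forbids at most $M$ blocks,
which are incident with at most $Mw_1$ edges. So a choice is always available,
by (b) and by the rank of the tubes.

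Let $G^\circ$ be obtained from $G$ by deleting the tiles $A_s$ and cutting the
selected edges, each loose end becoming a port. It has no wire. Its ports are
those of $G$, and $\delta(X_s)$ new ones for each $s$, so there are at most $k$.

\begin{lemma}\label{lem-final-router}
The piece $G^\circ$ is a router.
\end{lemma}
\begin{proof}
Let $Z$ contain one vertex from each block that includes no $A_s$. By (a),
$|Z|>3(c_0+r)$. We check the two assumptions of Lemma~\ref{lem-router}, with
$c_0$ in the role of $c$.

Let $d(W)\leq r$. In $G$, at most $r+k$ edges join $Q\cap W$ to $Q\setminus W$.
Since $Q$ is well-linked, one of these two sets has width at most $2(r+k)<w_1$.
By (C2), it contains at most $3^{2(r+k)}$ blocks. It splits at most $r+k$
others, as blocks are connected. So it meets at most $c_0$ blocks, which gives
the first assumption. When $W$ is light, this set must be $Q\cap W$, because
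$|Z|>2c_0$.

Now let $W$ be light with $d(W)<k$. Both $p$ and $d$ add up over components, so
we may assume that $W$ is connected in $G^\circ$. There are three cases.

\emph{$W$ is adjacent to no new port.} If $p(W)>d(W)$, then
$\delta(G\setminus W)=w_0-p(W)+d(W)<w_0$. By (C2) for $\cK_0$, the set
$G\setminus W$ contains at most $3^{w_0}\leq c_0$ tiles of $\cK_0$. This is
impossible, since it contains all but $c_0$ of the blocks.

In the other two cases, $W$ is adjacent to a port that comes from a site. As $W$
is connected and meets at most $c_0$ blocks, it lies in $Q$, and all the ports
adjacent to it come from this one site.

\emph{The site is a tile $A_s$.} By~\eqref{eq-convex}, we have
$\delta(A_s)\leq\delta(W\cup A_s)=\delta(A_s)-p(W)+d(W)$, as required.

\emph{The site is an edge.} The width of $W$ in $G$ is even, and it is not zero
by (C4). If $W$ contains both ends of the edge, then $d(W)\geq2=p(W)$. If it
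contains one end, then $d(W)\geq1=p(W)$. \qed
\end{proof}

\subsection{The immersion}

Identify the boundary edges of each $X_s$ with the new ports created for it,
using $X_s\leq A_s$ for the small parts and any bijection for the long ones. The
edges of $P_{ij}$ that join two parts, or join a part to a port, now define a
perfect matching of the ports of $G^\circ$. By Lemma~\ref{lem-final-router}, it
is realized by edge-disjoint paths.

For each long part, Lemma~\ref{lem-host} applies to $T_s$ and to $X_s$
partitioned into its leaves, by the choice of $c$ and by~\eqref{eq-convex} for
$\cL$. Let $\Gamma_s$ be the power of $T_s$ that it provides. Let $G^+$ be
obtained from $G$ by replacing each $T_s$ with $T_s\Gamma_s$. The tubes are
disjoint, so $G^+$ has the same type as $G$ by Lemma~\ref{lem-replace}.

In $G^+$, each right boundary edge of $T_s$ is interrupted by $\Gamma_s$. Our
paths thus become sequences of edge-disjoint segments that lie outside all the
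$\Gamma_s$, separated by jumps between two ports of some $\Gamma_s$. A path that
started at an edge selected for $X_s$ now starts at a port of $\Gamma_s$.

For each $s$ in turn, shorten every path by deleting what lies between its first
and its last visit to $\Gamma_s$. A path that represents a boundary edge of
$X_s$ then still ends at a port of $\Gamma_s$, and makes no jump across it. Any
other path makes at most one such jump. By Lemma~\ref{lem-host}, we can draw
$X_s$ in $\Gamma_s$ with these ends, while realizing these jumps. We draw each
small part in its tile $A_s$, which no path enters.

This shows that $P_{ij}\leq G^+$. Since $P_{ij}$ has at most $h_j$ inner
vertices, it belongs to the type of $G^+$, which is the type of $G$. Hence
$P_{ij}\leq P_{jl}$, whereas $P$ is bad. So no family satisfies~\eqref{eq-bad},
and Theorem~\ref{thm-main} is proved. \qed

\section{Some consequences}\label{sec-conseq}

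\subsection{Circle graphs}

A \emph{circle graph} is an intersection graph of chords of a circle. The
\emph{vertex-minors} of a graph are obtained by deleting vertices and by local
complementations, which complement the subgraph induced by the neighbours of a
vertex. An Euler tour of a connected 4-regular graph visits each vertex twice,
and so defines a chord diagram and a circle graph. Every non-empty circle graph
arises in this way, and any two tours of the same graph give circle graphs that
are related by local complementations~\cite{kotzig,bouchet}.

\begin{proof}[of Theorem~\ref{thm-circle}]
Let $H\leq G$ be non-empty connected 4-regular graphs. By splicing in the unused
closed trails, we may assume that the drawing uses all edges of $G$. An Euler
tour of $H$ then lifts to an Euler tour of $G$, and the circle graph of the
first is an induced subgraph of the circle graph of the second. Thus any circle
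graph of $H$ is a vertex-minor of any circle graph of $G$. Up to local
complementations, the non-empty circle graphs are therefore a monotonic image of
a subset of the $\omega^2$-WQO of Theorem~\ref{thm-main}. \qed
\end{proof}

\subsection{Obstructions for classes and for parameters}

Let $X$ be either of our two orderings. Since $\Down(X)$ is a WQO, so is
$\Idl(X)$, and the finite bases and canonical decompositions of~\cite{GHKNS}
exist one level up. In particular, every property of closed classes that is
inherited by closed subclasses is characterized by finitely many excluded
classes. For parameters, this gives the finite universal obstructions
of~\cite{PPT}.

\begin{corollary}[Universal obstructions]
Let $f:X\to\mathbb N$ be monotonic. There are finitely many increasing sequences
$(G^s_t)_{t\in\mathbb N}$ in $X$, for $1\leq s\leq n$, such that $f$ is bounded
on $D\in\Down(X)$ if, and only if, $D$ omits some member of each sequence.
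\end{corollary}
\begin{proof}
The sets on which $f$ is unbounded form an upwards-closed subset of $\Down(X)$,
which has finitely many minimal elements. Each of these is a finite union of
ideals, hence an ideal by minimality. A countable ideal is the downward closure
of an increasing sequence. \qed
\end{proof}

\section{Concluding remarks}

We have shown that 4-regular graphs under immersion, and circle graphs under
vertex-minors, are $\omega^2$-WQOs. The proof compares narrow parts exactly and
takes wide parts apart. Stabilization is what allows us to fix the boundary
between the two.

Three limits of the argument suggest further questions. First, it relies on
paths being able to cross at a vertex, so that a wide part can be reassembled in
any order. For minors of planar graphs, the order of the tiles around a face
would have to be preserved. Second, Lemma~\ref{lem-cutwidth} uses that the
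vertex at which two trails meet can stand for any vertex. With larger degrees or
with labels, thick branching can no longer be excluded. Third, we treat families
with two indices only: are circle graphs better-quasi-ordered?

Finally, our proof gives no algorithm. It would be interesting to know whether
these two orderings are ideally effective at the second level, in the sense
discussed in~\cite{GHKNS}.

\end{document}
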